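# One precision bound is enough: a short proof of the normal form theorem for real computation with zero tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ng, Tavana and Yang showed that, over Baire space and over the reals, master-slave machines compute exactly the partial recursive functions, and that these functions have a Kleene normal form. We give a short, self-contained proof for both spaces, including partial functions with their exact domains. The unbounded search in our normal form looks for a precision at which all zero tests can safely be truncated, so machine runs need not be coded. The identification of the recursive sets with the effective $\Delta^0_2$ sets follows in a few lines.

## 1. Introduction

### Previous results

The theorem is due to Ng, Tavana and Yang [1, §2.3 and §3.2.1]. Over Baire space, they make the slaves total by imposing time bounds and padding their output with a new symbol. They then adapt the zero test to padded sequences and arithmetize configurations, transitions and runs. Over $\mathbb R$, they first "fine-tune" all programs using trees of dyadic approximations, and then indicate how to repeat the argument with padded Cauchy sequences. Their $\Delta^0_2$ theorem also uses computation trees and a limit of piecewise linear functions. I know of no other proof of the full theorem.

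The closest other arguments come from Weihrauch complexity.

- Pauly [2] simulates finitely many zero tests by backtracking.
- Neumann and Pauly [3, §3.1] guess a halting computation path, with a precision for each nonzero answer, and observe that wrong guesses can be refuted.
- Pauly and de Brecht [4, §5] use compact sets of names to transfer closed sets and computable functions from names to points.

These simulations impose no condition outside the domain of the function, and they do not address the recursion schemes or primitive recursiveness.

### What is new

The contribution is a simpler proof, in two steps.

1. **Truncate every zero test at one common precision $s$.** The predicate $T$ says only that the truncated run is never caught giving a wrong answer. It does not describe the run or assert that it halts. This removes the padding and arithmetization of [1], the backtracking of [2], and the coding of paths in [3].
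2. **Pass from names to reals only at the end.** The individual steps of a machine need not respect equivalence of names. One explicit series gives $T$. One search procedure gives the output function $U$, and also the universal function over $\mathbb R$. This removes the dyadic trees and the second pass through the argument.

The conclusion is also slightly stronger than in [1]: $T$ needs only one zero test, and requiring machines to be fine-tuned does not change the class of functions.

Three ideas are borrowed. Storing programs in place of tape contents, with totality checked at the end, is from [1]. Refutable numerical guesses are used as in [3], and compact sets of names as in [4]. No result of these papers is assumed. We use only König's lemma and the basic facts about ordinary oracle machines: universality, the $s$-$m$-$n$ theorem, and primitive recursiveness of step-bounded computation.

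## 2. Definitions and statement

**Names.** Let $D$ be $\mathbb N^{\mathbb N}$ or $\mathbb R$. A point of $\mathbb N^{\mathbb N}$ is its own name. A name of $x\in\mathbb R$ is a rational sequence $\alpha$ with limit $x$ that satisfies the *Cauchy inequalities* $|\alpha(i)-\alpha(j)|<2^{-i-1}$ for $i<j$. Put $\varepsilon_i=2^{-i-2}$. Two facts are immediate:

- Every name $\alpha$ of $x$ satisfies $|\alpha(i)-x|\le 2\varepsilon_i$.
- Every rational sequence with $|\alpha(i)-x|\le\varepsilon_i$ for all $i$ is a name of $x$.

Points of $D^q$, for $q\ge0$, are named coordinatewise by sequences of $q$-tuples. We give $\mathbb R^q$ the maximum norm. For $k\in\mathbb N$, let $\bar k\in D$ be the point named by $(k,k,\dots)$. We write $0$ for $\bar0$.

**TTE functions.** A *program* $G$ is an ordinary oracle Turing machine. From numerical arguments $n$ and an oracle $\alpha$ it produces a partial sequence $G(n;\alpha)$, which is called *defined* if all its entries are. The sign $\simeq$ means that both sides are undefined, or both are defined and equal.

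A program *computes* a partial function $F:\mathbb N^p\times D^q\rightharpoonup D$ if, for all $n,x$ and every name $\alpha$ of $x$, its output is a name of $F(n;x)$ when that value exists, and is undefined otherwise. Such an $F$ is a *TTE function*. (In [1], programs for real functions must also diverge on non-names. To ensure this, check the Cauchy inequalities on the first $i$ input entries before writing entry $i$.)

A total TTE function is *primitive* if it has a program whose $i$-th output entry is primitive recursive in $i$, $n$ and the oracle.

**Schemes.** A *universal function* for arity $q$ is a TTE function $\Psi$ such that $\Psi(e;\cdot)=f$ whenever program $e$ computes $f:D^q\rightharpoonup D$. Over Baire space the universal oracle machine provides one. Over $\mathbb R$ we construct one in Section 4.

The *partial recursive functions over $D$* are generated from the following initial functions: zero and successor on $\mathbb N$, the projections, $\Psi$ in each arity, and the characteristic function $\chi:D\to\mathbb N$ of $\{0\}$. The operations are composition, primitive recursion on $\mathbb N$, and the $\mu$-operator on $\mathbb N$. As usual, a term with an undefined argument is undefined.

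The *primitive recursive functions over $D$* are obtained by omitting $\mu$ and replacing $\Psi$ by the primitive TTE functions. These are the classes of [1]. We have made explicit the arities, the use of the oracle in primitive functions, and the real version of the primitive class.

By the $s$-$m$-$n$ theorem, every TTE function has the form $\Psi(h(n);x)$ with $h$ primitive recursive. Hence

$$\text{every TTE function is partial recursive over }D.\tag{1}$$

In particular, the class does not depend on the choice of $\Psi$.

**Machines.** A *master-slave machine*, or MS-machine, consists of a Turing machine, the master, and finitely many tapes holding infinite sequences. These include input tapes, a test tape and an output tape. Non-input tapes initially hold the zero sequence. The master handles numerical inputs and outputs, and has two additional instructions.

- **Call.** The master supplies a program. The slaves run it with specified tapes as oracle and write the resulting sequence on a specified tape, slave $i$ computing entry $i$.
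- **Test.** The master learns whether the test tape holds the zero sequence.

The result $M(n;\alpha)$ is undefined if the master never halts or if some call has an undefined entry. "$M$ computes $F$" has the same meaning as for programs.

A machine is *fine-tuned* if it calls only the programs for $\Psi(e;\cdot)$, $e\in\mathbb N$, obtained from the fixed programs for $\Psi$. Over Baire space this is no restriction. A function is *MS-computable* if a fine-tuned machine computes it.

**Theorem.** *Let $D$ be $\mathbb N^{\mathbb N}$ or $\mathbb R$, and let $p+q\geq1$. There are a predicate $T$, primitive recursive over $D$, and a TTE function $U$ such that the following are equivalent for every $F:\mathbb N^p\times D^q\rightharpoonup D$.*

- *(a) $F$ is partial recursive over $D$.*
- *(b) $F$ is MS-computable.*
- *(c) Some MS-machine, fine-tuned or not, computes $F$.*
- *(d) There is an $e$ such that, for all $n$ and $x$,*
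$$F(n;x)\simeq U\big(\mu z\,T(e,n,x,z);\,x\big).$$

*The same holds for $\mathbb N$-valued $F$, with $k$ identified with $\bar k$ in (d).*

## 3. Truncating the tests

Call a family $(C_z)$ of sets of sequences *uniformly $\Pi^0_1$* if some oracle computation, given $z$ and $\alpha$, halts exactly when $\alpha\notin C_z$.

List effectively all MS-machines $M_e$ with $p$ numerical inputs, $q$ sequence inputs and a sequence output. Write $z=\langle e,n,s\rangle$, using a primitive recursive bijective coding of tuples.

The *truncated run* for $z$ on $\alpha$ is the following ordinary oracle computation. It follows the master of $M_e$ on input $n$. For each sequence tape it stores only a program for the entries of that tape, relative to $\alpha$.

- At a call, it composes the called program with the stored ones. It evaluates nothing.
- At a test, it evaluates the first $s$ entries of the test tape, and answers "zero" exactly when they all vanish. This evaluation may diverge.

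The run is *caught* if it answers "zero" at some test although the program then stored for the test tape converges somewhere to a nonzero value. This is semidecidable by dovetailing, so the sets

$$C_z=\{\alpha:\text{the truncated run for $z$ on $\alpha$ is not caught}\}$$

are uniformly $\Pi^0_1$.

Define a program $G$ as follows. To compute entry $i$ of $G(z;\alpha)$, wait for the truncated run to halt. Then evaluate entry $i$ of the result of every call it made. Finally, return entry $i$ of the output tape.

**Lemma 1.**

1. *If $\alpha\in C_{\langle e,n,s\rangle}$, then $G(\langle e,n,s\rangle;\alpha)\simeq M_e(n;\alpha)$.*
2. *If $M_e(n;\alpha)$ is defined, then $\alpha\in C_{\langle e,n,s\rangle}$ for some $s$.*

*Proof.* As long as all calls have been defined and all answers correct, the truncated run agrees with the true run, and the stored programs compute the true tape contents. A test made in this situation terminates. Its answer can be wrong only by being "zero" for a nonzero sequence, and then the run is caught.

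So a run that is not caught agrees with the true run forever, or until both halt, or up to and including the first undefined call. In the first case both results are undefined. In the second they are equal. In the third, $M_e(n;\alpha)$ is undefined. So is the output of $G$, because its entry $i$ diverges whenever entry $i$ of that call does. This proves part 1.

For part 2, the true run tests only finitely many sequences. Choose $s$ so that each nonzero one has a nonzero entry among its first $s$ entries. The truncated run then reproduces the true run and is not caught. ∎

## 4. From names to points

Over Baire space put $K_x=\{x\}$. For $x\in\mathbb R^q$ put

$$K_x=\{\alpha:\ \alpha(i)\in(\varepsilon_i\mathbb Z)^q\text{ and }\|\alpha(i)-x\|\le\varepsilon_i\text{ for all }i\}.$$

In both cases $K_x$ is a product of nonempty finite sets, and each of its members names $x$.

In the next two lemmas, $(C_z)$ is any uniformly $\Pi^0_1$ family and $G$ is any program.

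**Lemma 2.** *There is a primitive TTE function $w$ such that*
$$w(z;x)=0\iff K_x\cap C_z\ne\varnothing .$$
*In particular, "$K_x\cap C_z=\varnothing$" is semidecidable from $z$ and any name of $x$.*

*Proof.* Let $S_z$ be the set of finite strings $\sigma$ for which the procedure semideciding $\alpha\notin C_z$ does not halt within $|\sigma|$ steps while consulting only $\sigma$. This is a tree, primitive recursive uniformly in $z$, and its set of infinite paths is $C_z$.

Over Baire space, let entry $t$ of $w(z;x)$ be $0$ if $x{\restriction}t\in S_z$, and $1$ otherwise.

Over $\mathbb R$, call $\sigma$ a *grid string* if $\sigma(i)\in(\varepsilon_i\mathbb Z)^q$ for all $i<|\sigma|$. Put

$$
\begin{aligned}
\delta(\sigma,x)&=\max\big(\{0\}\cup\{\|\sigma(i)-x\|-\varepsilon_i: i<|\sigma|\}\big),\\
d_t(z;x)&=\min\big(\{1\}\cup\{\delta(\sigma,x):\sigma\in S_z\text{ is a grid string of length }t\}\big),\\
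w(z;x)&=\sum_{t\ge0}2^{-t-1}d_t(z;x).
\end{aligned}
$$

Only the finitely many grid strings of length $t$ whose entries lie within distance $2$ of $x$ can affect the minimum. So the minimum exists, and for rational $x$ it is a rational number computed primitive recursively from $t,z,x$.

Each $d_t$ takes values in $[0,1]$ and is $1$-Lipschitz in $x$. Hence, for any name $\alpha$ of $x$, the rational number

$$\sum_{t\le i+2}2^{-t-1}d_t\big(z;\alpha(i+2)\big)$$

is within $\varepsilon_i/2+\varepsilon_i/2$ of $w(z;x)$. These numbers form a name of $w(z;x)$, so $w$ is primitive.

Finally, $w(z;x)=0$ exactly when $S_z$ contains, for every $t$, a length-$t$ prefix of a member of $K_x$. By König's lemma this is equivalent to $K_x\cap C_z\neq\varnothing$. ∎

**Lemma 3.** *Put $\widehat G(z;x)=y$ if $K_x\cap C_z$ is nonempty and $G(z;\alpha)$ is a name of $y$ for every $\alpha\in K_x\cap C_z$. If there is no such $y$, leave $\widehat G(z;x)$ undefined. Then $\widehat G$ is a TTE function, and it has a program that always writes the value $0$ as the zero sequence.*

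*Proof.* Before producing entry $i$, run $i$ steps of the procedure semideciding $K_x\cap C_z=\varnothing$, and diverge if it halts. This makes the output undefined when the intersection is empty, and has no effect otherwise. So assume that the intersection is nonempty. Over Baire space it remains only to return entry $i$ of $G(z;x)$.

Over $\mathbb R$, let $r$ be rational. Say that a partial sequence $\beta$ *certifies* $(i,r)$ if, for some $j>i$, the entries $\beta(0),\dots,\beta(j)$ are defined and satisfy the Cauchy inequalities, and

$$|\beta(j)-r|+2\varepsilon_j<\varepsilon_i .$$

A name of $y$ certifies $(i,r)$ exactly when $|y-r|<\varepsilon_i$.

The sets $\{\alpha\in C_z: G(z;\alpha)\text{ does not certify }(i,r)\}$ are uniformly $\Pi^0_1$ in $z,i,r$. By Lemma 2, the condition

$$G(z;\alpha)\text{ certifies }(i,r)\text{ for every }\alpha\in K_x\cap C_z\tag{2}$$

is therefore semidecidable from any name of $x$. Search by dovetailing for an $r\in\varepsilon_i\mathbb Z$ satisfying (2), and return it as entry $r_i$.

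Suppose $\widehat G(z;x)=y$. Then (2) says that $|y-r|<\varepsilon_i$. So every search succeeds, and $(r_i)$ names $y$. If $y=0$, then every $r_i$ is $0$.

Conversely, suppose every search succeeds. For each $\alpha\in K_x\cap C_z$, the sequence $G(z;\alpha)$ certifies every pair $(i,r_i)$. It is therefore total, satisfies the Cauchy inequalities, and has limit $\lim_i r_i$. This limit does not depend on $\alpha$, so $\widehat G(z;x)$ is defined. ∎

**The universal function.** In Lemma 3, let every $C_e$ be the set of all sequences, let $G$ be the universal oracle machine, and put $\Psi=\widehat G$. If program $e$ computes $f$, then $\Psi(e;\cdot)=f$ directly from the definition, domains included. Thus $\Psi$ is universal. We fix for it the program given by Lemma 3. This replaces the fine-tuning construction of [1, §3.1].

## 5. Proof of the theorem

**(a) ⇒ (b).** By induction, each partial recursive function has a fine-tuned subroutine that leaves its arguments unchanged and writes its value on a separate tape.

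The master computes zero, successor and numerical projections by itself. The function $\Psi$ takes one call. So does copying a point, using an index of the identity, and this gives the other projections. To compute $\chi(x)$, copy $x$ to the test tape and test. By Lemma 3, the copy is the zero sequence exactly when $x=0$.

For the closure operations, give each subroutine its own work tapes.

- For composition, run the inner subroutines and then the outer one.
- For primitive recursion up to $k$ from $g$ and $h$, set $v:=g(n;x)$. For $j=0,\dots,k-1$, evaluate $h$ at $j,n,x,v$ and copy the result to $v$.
- For $\mu$, evaluate the given function at $0,1,2,\dots$ and return the first argument giving $0$.

Each construction uses finitely many tapes, and is undefined exactly when the corresponding function is.

**(b) ⇒ (c)** is trivial.

**(c) ⇒ (d).** Apply Lemmas 2 and 3 to the family $(C_z)$ and the program $G$ of Section 3. Put $U=\widehat G$ and

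$$T(e,n,x,z)\iff z\text{ has the form }\langle e,n,s\rangle\ \text{ and }\ \chi(w(z;x))=1 .$$

Then $U$ is a TTE function, and $T$ is primitive recursive over $D$, with a single zero test. Neither depends on $F$.

Let $M_e$ compute $F$. If $F$ is $\mathbb N$-valued, first give the machine a final call that writes its result $k$ as $(k,k,\dots)$.

Suppose $T(e,n,x,z)$ holds. Then $K_x\cap C_z$ is nonempty. Every $\alpha$ in it names $x$, and satisfies $G(z;\alpha)\simeq M_e(n;\alpha)$ by Lemma 1(1). So these outputs all name $F(n;x)$ if that value exists, and are all undefined otherwise. Thus

$$T(e,n,x,z)\ \Longrightarrow\ U(z;x)\simeq F(n;x).$$

If $F(n;x)$ is defined, Lemma 1(2) applied to any $\alpha\in K_x$ gives a $z$ with $T(e,n,x,z)$. If no such $z$ exists, both sides of (d) are therefore undefined. This proves (d).

**(d) ⇒ (a).** By (1), $w$ and $U$ are partial recursive over $D$. Hence so is the right-hand side $H(n;x)$ of (d). If $F$ is $D$-valued, then $F=H$. If $F$ is $\mathbb N$-valued, then

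$$F(n;x)\simeq\mu k\,\big[\chi\big(|H(n;x)-\bar k|\big)=1\big].$$

Here $(k;y)\mapsto|y-\bar k|$, taken entrywise over Baire space, is a TTE function, so (1) applies again. ∎

## 6. Recursive sets

A subset of $D^q$ is *effectively closed* if its complement is the union of a computably enumerable family of cylinders or rational open balls, respectively. It is $\Sigma^0_2$ if it is the union of a uniformly effectively closed sequence of sets. It is $\Delta^0_2$ if both it and its complement are $\Sigma^0_2$.

**Corollary** ([1, §2.4 and §3.2.2]). *The characteristic function of $A\subseteq D^q$ is partial recursive over $D$ if and only if $A$ is $\Delta^0_2$.*

*Proof.* Suppose $A=\bigcup_j A_{2j}$ and $D^q\setminus A=\bigcup_j A_{2j+1}$, with the $A_j$ uniformly effectively closed. The condition $x\notin A_j$ is semidecidable from any name of $x$. Let slave $i$ write $1$ if this procedure halts within $i$ steps, and $0$ otherwise. One test then decides whether $x\in A_j$. A machine can thus find the least $j$ with $x\in A_j$ and answer according to its parity. Now apply (c) ⇒ (a).

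Conversely, let $F$ be any $\mathbb N$-valued partial recursive function, and choose $M_e$ as in the proof of (c) ⇒ (d). Apply Lemma 2 to the uniformly $\Pi^0_1$ sets

$$\{\alpha\in C_z:\text{ entry $0$ of $G(z;\alpha)$ does not converge to a value other than }k\},$$

obtaining $w'(z,k;x)$. By the two parts of Lemma 1, for $(n;x)\in\operatorname{dom}F$,

$$F(n;x)=k\iff\exists s\ \ w'(\langle e,n,s\rangle,k;x)=0 .\tag{3}$$

The zero sets of $w'(z,k;\cdot)$ are uniformly effectively closed. Over Baire space they are the displayed sets themselves. Over $\mathbb R$, the function $w'$ is nonnegative and $1$-Lipschitz, so the complement of its zero set is the union of the rational balls $B(c,r)$ with $r<w'(z,k;c)$. These balls can be enumerated.

Take $F$ to be the characteristic function of $A$. Then (3), with $k=1$ and $k=0$, shows that $A$ and its complement are $\Sigma^0_2$. ∎

**Remark.** By (3), the value of an $\mathbb N$-valued function can be read off as the first coordinate of the least pair $\langle k,s\rangle$ satisfying a primitive recursive predicate over $D$. For total functions this is exactly Kleene's classical form [5].

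For partial functions, the partial output function $U$ in (d) is unavoidable. With a total one, the Corollary would make every domain an $F_\sigma$ set. But a single call can have domain $\{x\in\mathbb N^{\mathbb N}:x\text{ has infinitely many zeros}\}$, which is not $F_\sigma$.
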